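\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}
\begin{document}

\title{Incompressibility and Non-Universal Level Statistics of Weakly
Confined Random Matrix Ensembles at Arbitrary $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The logarithmic plasma of $N$ levels in a fixed potential $V$ is studied
rigorously at every inverse temperature $\beta>0$. For an arbitrary potential
we find the necessary and sufficient condition for the level density to stay
finite as $N\to\infty$. For $V(\epsilon)\propto|\epsilon|^{\alpha}$,
$0<\alpha<1$, we prove that the levels converge, without rescaling, to a
unique point process. Its unfolded spacing distribution at the origin has the
classical repulsion exponent $\beta$, but it decays as
$\exp(-\beta\kappa_\alpha s^2)$ with an explicit, non-universal
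$\kappa_\alpha$. Earlier proofs of such statements relied on orthogonal
polynomials and were restricted to $\beta=2$.
\\[3pt]PACS numbers: 05.40.-a, 02.10.Yn, 05.20.-y
\end{abstract}
\maketitle

In the random matrix theory of Wigner, Dyson and Mehta \cite{mehta}, the local
statistics of levels are fixed by one number, the symmetry index $\beta$. The
spacing distribution function (SDF) vanishes as $s^\beta$ at small $s$, and
the logarithm of the probability of a gap of $s$ mean spacings behaves as
$-\beta\pi^2s^2/16$ at large $s$ \cite{VV}. For a large class of strongly
confining potentials, universality is now a theorem for every $\beta>0$
\cite{BEY}.

Slowly growing potentials are the exception. Muttalib {\it et al.}
\cite{MCIN} solved a unitary model with $V\sim\ln^2|\epsilon|$ and found
non-classical correlations. Canali, Wallin and Kravtsov \cite{CWK} then
studied $V\propto|\epsilon|^\alpha$ by mean-field theory and Monte Carlo
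simulation. For $\alpha<1$ they observed an ``incompressible'' core, whose
density hardly changes when levels are added. They also observed an
$\alpha$-dependent SDF at the origin, with a slow tail and an onset roughly
like $s^{\beta/\alpha}$.

To our knowledge, these observations have been put on a rigorous footing only
for $\beta=2$. There the density is a sum of squares of orthonormal
polynomials, and it stays finite exactly when the moment problem is
indeterminate \cite{classical}. Using the asymptotics of Ref.~\cite{KM},
Claeys, Krasovsky and Minakov \cite{CKM} described the limiting process and
obtained two terms in the expansion of the probability of a large symmetric
gap. For general $\beta$ there are Coulomb-fluid predictions for gaps in
related half-line models \cite{fluid}. There are also uniqueness theorems for
the infinite plasma \cite{EHL,Assiotis}, but they assume translational
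invariance, which weak confinement destroys.

In this paper we treat all $\beta>0$, including the orthogonal case for which
the SDF of Ref.~\cite{CWK} was simulated. Consider $N$ levels with the joint
density
\begin{equation}
P(\{\epsilon\})=Z_N^{-1}\prod_{i<j}|\epsilon_i-\epsilon_j|^\beta
\prod_j w(\epsilon_j),\qquad w=e^{-\beta V}.
\label{gibbs}
\end{equation}
The weight $w\ge0$ is independent of $N$, has $\int w>0$ and has finite
moments. We write $n(I)$ for the number of levels in $I$, $\E$ for the
ensemble average, and $\jb z=(1+|z|^2)^{1/2}$. For a complex polynomial $Q$
we set
\[
\|Q\|_m=\Big(\int|Q(x)|^\beta\jb x^m w(x)\,dx\Big)^{1/\beta}.
\]

Three questions arise. Which potentials give an incompressible core? Do the
levels in the core have a limit law? Is that law different from the classical
one? We prove the following answers.

(I) {\it Call the confinement weak if}
\begin{equation}
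|Q(i)|\le C\|Q\|_0\quad\text{for all polynomials }Q.
\label{weak}
\end{equation}
{\it If it is weak, $\sup_N\E n(I)<\infty$ for every bounded interval $I$. If
it is not, $\E n(I)\to\infty$ for every interval with $\int_Iw>0$. Krein's
condition}
\begin{equation}
\int\frac{\max(V(x),0)}{1+x^2}\,dx<\infty
\label{krein}
\end{equation}
{\it implies weak confinement for every $\beta$. It is also necessary if $V$
is even and continuous and $V(e^t)$ is convex for large $t$.}

The other two answers concern the power-law potential, for which we take
\begin{equation}
V(x)=\frac A2|x|^\alpha,\quad A>0,\quad 0<\alpha<1,\qquad
w(x)=|x|^{q\beta}e^{-\beta V(x)},\quad q=0,1.
\label{power}
\end{equation}
Here $q=0$ is the ensemble itself, and $q=1$ describes the remaining levels
when a reference level is held at the origin.

(II) {\it For every $\beta>0$ the levels converge as $N\to\infty$ to a point
process $\Pi_q$, in total variation on every bounded interval.}

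(III) {\it Unfold with the exact mean count $\sigma(x)=\E n((0,x))$ of
$\Pi_0$. Let $\epsilon_+$ be the first positive level of $\Pi_1$, and let
$F(s)$ be the probability that $\sigma(\epsilon_+)>s$. Then}
\begin{align}
cs^{\beta+1}\le1-F(s)&\le Cs^{\beta+1} &&(s\to0),\label{small}\\
\ln F(s)&=-\beta\kappa_\alpha s^2+O(s\ln^2s) &&(s\to\infty),\label{large}
\end{align}
{\it where}
\begin{equation}
\kappa_\alpha=\frac\pi4\,
\frac{\Gamma(\alpha+\frac12)^2}{\Gamma(\alpha)\Gamma(\alpha+1)}.
\label{kappa}
\end{equation}

Since the digamma function is strictly concave, $\kappa_\alpha$ increases
strictly from $0$ to the Wigner-Dyson value $\pi^2/16$ as $\alpha$ goes from
$0$ to $1$. Thus every $\alpha<1$ has its own SDF.

Throughout, $C$ and $c$ are positive constants that may depend on $\beta$, $V$
and the indices of the norms. They never depend on $N$, on $Q$, or on the
running points and scales.

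We begin with a form of the theorem of M.~Riesz and Mergelyan
\cite{classical}, whose proof we recall because it is needed for all
$\beta>0$. Suppose that $\min_{\mathcal K}|Q|\le C\|Q\|_m$ for all $Q$, for one
value of $m$ and one compact subset $\mathcal K$ of the open upper half-plane.
Then, for {\it every} $m$,
\begin{equation}
\int\frac{\ln^+|Q(x)|}{1+x^2}\,dx\le C,\qquad |Q(z)|\le e^{C\jb z}
\qquad\text{whenever }\|Q\|_m\le1.
\label{riesz}
\end{equation}
For the given $m$, factor $1+|Q|^2=|\tilde Q|^2$ on the real axis, with the
zeros of $\tilde Q$ in the lower half-plane. Then $\|\tilde Q\|_m\le C$, and
the Poisson formula for $\ln|\tilde Q|$ on $\mathcal K$ gives the first bound.
In each half-plane $\ln|Q|$ lies below the Poisson integral of $\ln^+|Q|$.
Averaging this over the disc of radius $\jb z$ about $z$ gives the second
bound.

It remains to show that $m$ can be lowered by $\beta$. Otherwise there are
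$Q_k$ with $Q_k(i)=1$ and $\|Q_k\|_{m-\beta}\to0$. The polynomials
$(1-Q_k)/(x-i)$ then tend to $1/(x-i)$ in $\|\cdot\|_m$. By
Eq.~(\ref{riesz}) a subsequence converges to an entire function. This function
equals $1/(x-i)$ on a set of positive measure, which is impossible.

The last two statements of (I) follow by classical arguments. If
Eq.~(\ref{krein}) holds, subharmonicity and Jensen's inequality give
\[
\beta\ln|Q(i)|\le\int\frac{\ln(|Q|^\beta w)+\beta V}{\pi(1+x^2)}\,dx
\le\beta\ln\|Q\|_0+C.
\]
For the converse put $M_k=\sup x^{2k}e^{-V(x)}$. The partial sums of
$\sum_k2^{-k}x^{2k}/M_k$ are at most $2e^V$, so they are bounded in
$\|\cdot\|_{-2}$. Choosing $2k$ just below the slope of the convex function
$V(e^t)$ shows that $\sup_kx^{2k}/M_k\ge e^{V(x)}/x^2$ for large $x$. The full
sum therefore exceeds $e^{V(x/\sqrt2)}/x^2$, and Eq.~(\ref{riesz}) gives
Eq.~(\ref{krein}).

We now connect polynomials with the plasma. By Eq.~(\ref{gibbs}) the mean
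density is $w(x)k_N(x)$, where
\begin{equation}
k_N(z)=\int|Q(z)|^\beta\,d\nu_N(Q)
\label{mixture}
\end{equation}
and $\nu_N$ is a positive measure on the monic polynomials whose zeros are the
other $N-1$ levels. Let $n_r=n([-r,r])$ and $S=\sum_j\jb{\epsilon_j}^{-2}$.
Then $\int\|Q\|_{-2}^\beta\,d\nu_N=\E S$, and
$S\le\int_1^\infty2r^{-3}n_r\,dr$.

For $|x|\le r$, replacing $x$ by $x+4ir$ increases the modulus of every factor
of $Q$. It at least doubles each factor whose zero lies in $[-r,r]$. Hence
\begin{equation}
\E\big[n_r2^{\beta(n_r-1)}\big]\le\int_{-r}^rw(x)\,k_N(x+4ir)\,dx.
\label{count}
\end{equation}
For weak confinement Eq.~(\ref{riesz}) gives $k_N(z)\le e^{C\jb z}\E S$.
Jensen's inequality then turns Eq.~(\ref{count}) into
$\E n_r\le Cr+C\ln^+\E S$ for $r\ge1$. Integration over $r$ gives
$\E S\le C+C\ln^+\E S$. Thus $\E S\le C$, and the core is incompressible.

For the opposite implication let $\Phi(z)=\prod_j(z-\epsilon_j)$, and let
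$\ell_j$ be the Lagrange interpolation polynomials with the levels as nodes.
Multiplication by $|\ell_j(z)|^\beta$ replaces $\epsilon_j$ by $z$ in the
Vandermonde factor of Eq.~(\ref{gibbs}). This gives Ameur's identity
\cite{Ameur}, $\E\sum_j|\ell_j(z)|^\beta f(\epsilon_j)=k_N(z)\int fw$.
Consequently
\begin{equation}
B_Q(z)=\max_j\jb{\epsilon_j}^2|Q(\epsilon_j)\ell_j(z)|
\quad\text{satisfies}\quad
\E B_Q(z)^\beta\le k_N(z)\|Q\|_{2\beta}^\beta.
\label{B}
\end{equation}
If $\deg Q<N$, then $Q=\sum_jQ(\epsilon_j)\ell_j$, and so for any $z,z'$
\begin{equation}
|Q(z)|\le S\,B_Q(z')\,\Big|\frac{\Phi(z)}{\Phi(z')}\Big|\,
\max_j\Big|\frac{z'-\epsilon_j}{z-\epsilon_j}\Big|.
\label{lagrange}
\end{equation}

Suppose that $\E n(I)\le C$ along a subsequence, where $\int_Iw>0$. We may
take $I$ bounded. Fix $Q$ with $\|Q\|_{2\beta}=1$, and take $N>\deg Q$ in the
subsequence. By Eq.~(\ref{B}) some configuration has
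$n(I)+\int_I(B_1^\beta+B_Q^\beta)w\le C$. The points of $I$ where
$B_1,B_Q\le C$, and which are at distance at least $c$ from all levels, then
form a set of measure at least $c$. Since $n(I)\le C$, we can choose three of
them, $y_1<y_2<y_3$, at mutual distances at least $c$ and with no level
between them.

Eq.~(\ref{lagrange}) for the constant polynomial gives
$|\Phi(y_2)|\le CS\min(|\Phi(y_1)|,|\Phi(y_3)|)$. On the other hand
$(\ln|\Phi|)''=-\sum_j(y-\epsilon_j)^{-2}\le-cS$ on $[y_1,y_3]$. Hence
$cS\le\ln(CS)$, that is, $S\le C$. As $|\Phi(y_2+i)/\Phi(y_2)|\le e^{CS}$,
Eq.~(\ref{lagrange}) now gives $|Q(y_2+i)|\le C$. So Eq.~(\ref{riesz}) applies
with $\mathcal K=\bar I+i$, and the confinement is weak. This proves (I).

We turn to the power-law weights (\ref{power}). The first task is to show that
the mean-field count of levels is correct up to logarithms. For later use we
allow a prescribed gap, replacing $w$ by zero on $(0,b)$, where $b=0$ or
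$b\ge1$. Constants will not depend on $b$.

For $b=0$ the mean-field measure $d\mu=\rho\,dx$ and its potential are
\begin{equation}
\rho(x)=\frac{A\alpha}{2\pi}\tan\frac{\pi\alpha}2\;|x|^{\alpha-1},\qquad
U(z)=\int\ln|1-z/y|\,d\mu(y),
\label{mf}
\end{equation}
and $U=V$ on the real axis. Let $G$ and $\omega_z$ be the Green function and
harmonic measure of the plane cut along $\mathbb R\setminus(0,b)$. They satisfy
\begin{equation}
\int\ln|x-\zeta|\,d\omega_z(x)=\ln|z-\zeta|+G(z,\zeta),\qquad
\omega_y(x)=\frac{\sqrt{y(b-y)}}{\pi|x-y|\sqrt{x(x-b)}}\quad(0<y<b),
\label{green}
\end{equation}
where $\omega_y(x)$ denotes the density. Let $\mu_b$ be obtained from $\mu$ by
sweeping the charge out of the gap, each point $y\in(0,b)$ being replaced by
$\omega_y$. By Eq.~(\ref{green}) its potential is
\[
U_b(z)=U(z)+\int_0^bG(z,y)\,d\mu(y)=\int V\,d\omega_z.
\]
Thus $U_b=V$ on the real axis outside the gap. For $b\ge1$ we have
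$U_b(z)=b^\alpha U_1(z/b)$, and in all cases $U_b(z)\le C(b+|z|)^\alpha$. The
densities of $\mu$ and $\mu_1$ are bounded apart from integrable power
singularities. By scaling, with $\eta_b=(2+b)^{-C}$,
\begin{equation}
U_b(x+i\eta_b)-U_b(x)
=\frac12\int\ln\Big(1+\frac{\eta_b^2}{(x-y)^2}\Big)d\mu_b(y)\le C
\qquad(x\in\mathbb R).
\label{holder}
\end{equation}

For $\im z>0$ put $\Lambda_z=2+b+|z|+1/\im z$. We claim that $e^{U_b(z)}$ is,
up to powers of $\Lambda_z$, the largest value of a normalized polynomial
at $z$:
\begin{align}
|Q(z)|&\le\Lambda_z^C\,e^{U_b(z)}\|Q\|_{-2}&&\text{for all }Q,\label{upper}\\
|Q(z)|&\ge\Lambda_z^{-C}e^{U_b(z)}\|Q\|_{2\beta}
&&\text{for some }Q\ne0\text{ depending on }z,b.\label{lower}
\end{align}
Indeed, $\ln|Q(z)|\le\int\ln|Q|\,d\omega_z$, so Jensen's inequality gives
\[
\beta\ln|Q(z)|-\beta U_b(z)\le\beta\ln\|Q\|_{-2}
+\int\ln\big[\omega_z(x)\jb x^2|x|^{-q\beta}\big]\,d\omega_z(x).
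\]
The measure $\omega_z$ is the Poisson kernel with its part in the gap swept
out. Hence $\omega_z(x)\le\Lambda_z^C\jb x^{-2}(1+|x|^{-1/2}+|x-b|^{-1/2})$.
The last integrand is thus at most
$C\ln\Lambda_z+C\ln(1+|x|^{-1/4}+|x-b|^{-1/4})$. A second use of Jensen's
inequality bounds the integral by $C\ln\Lambda_z$, which proves
Eq.~(\ref{upper}).

For Eq.~(\ref{lower}) we use the standard discretization of a potential
\cite{ST}. The measure $\mu$ is a superposition of the arcsine laws on
$[-t,t]$, with weight proportional to $t^{\alpha-1}dt$. Keep only $t\le D$,
with $D$ chosen so that the total charge is an integer, and sweep the gap as
before. The potential of an arcsine law, normalized to vanish at the origin,
is nonnegative. The resulting potential $U_b^D$ therefore increases to $U_b$
as $D\to\infty$.

Put the zeros of $Q_0$ where the distribution function of this finite charge
crosses the half-integers, and set $|Q_0(i)|=\exp U_b^D(i)$. The counting
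function of the zeros differs from that distribution function by at most
$\frac12$. The total variation of $y\mapsto\ln|(\zeta-y)/(i-y)|$ is at most
$2\ln(\jb\zeta^2/\im\zeta)$. Integration by parts gives
\[
\big|\ln|Q_0(\zeta)|-U_b^D(\zeta)\big|\le\ln(\jb\zeta^2/\im\zeta),
\qquad\im\zeta>0.
\]
Fix an integer $l>5+1/\beta$. Let $Q$ be $Q_0$ divided by the linear factors
of its $l$ negative zeros nearest to the origin. For large $D$ these zeros lie
in $[-C,0]$. For real $x$ outside the gap, Eq.~(\ref{holder}) gives
\[
|Q(x)|\le|Q(x+i\eta_b)|\le(2+b)^C\jb x^{2-l}e^{V(x)},
\]
so $\|Q\|_{2\beta}\le(2+b)^C$. Taking $D$ so large that
$U_b^D(z)\ge U_b(z)-1$ proves Eq.~(\ref{lower}).

We can now repeat the argument after Eq.~(\ref{count}), using
Eq.~(\ref{upper}) in place of Eq.~(\ref{riesz}). It gives
\begin{equation}
\E S\le C(1+b)^\alpha,\qquad \E n_r\le C(b+r)^\alpha\quad(r\ge1),\qquad
k_N(z)\le\Lambda_z^Ce^{\beta U_b(z)}.
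\label{moments}
\end{equation}
Let $v=\ln|\Phi|-U_b$. Inserting the polynomial of Eq.~(\ref{lower}),
normalized by $\|Q\|_{2\beta}=1$, into Eq.~(\ref{lagrange}) yields for large
$N$
\[
v(z')-v(z)\le C\ln(\Lambda_z\Lambda_{z'})+\ln S
+\ln\big[B_Q(z')e^{-U_b(z')}\big].
\]
By Eqs.~(\ref{B}), (\ref{moments}) and Markov's inequality, the right side
exceeds $C\ln(\Lambda_z\Lambda_{z'})+t$ with probability at most $Ce^{-ct}$.
The roles of $z$ and $z'$ can be exchanged. So for every finite $p$
\begin{equation}
\limsup_{N\to\infty}\|v(z)-v(z')\|_{L^p}\le C\ln(\Lambda_z\Lambda_{z'}),
\label{v}
\end{equation}
where $L^p$ refers to the ensemble average.

For $b=0$, Eq.~(\ref{moments}) shows that every subsequence of the ensembles
has a limit point $\Pi$. It also gives
$\E\sum_{|\epsilon_j|>r}|\epsilon_j|^{-1}\le Cr^{\alpha-1}$, so distant levels
exert a uniformly small force. The ratios $\Phi(z)/\Phi(z')$ therefore
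converge to the corresponding products over the limiting levels. The densities
are locally bounded, so no limiting level sits at a prescribed point.

It follows that conditional laws also pass to the limit. Given the levels
outside a bounded interval $J$ and the number inside, the inner levels of
$\Pi$ have density proportional to
\begin{equation}
\prod_{i<j}|x_i-x_j|^\beta\prod_j\Big[w(x_j)\prod_{\epsilon\notin J}
\Big|\frac{x_j-\epsilon}{i-\epsilon}\Big|^\beta\Big].
\label{dlr}
\end{equation}
These are the canonical Dobrushin-Lanford-Ruelle equations; see
Ref.~\cite{DHLM} for the translationally invariant case. The conditional
densities converge uniformly on $J$, so convergence along the subsequence
holds in total variation there. Also, $\Pi$ gives positive probability to a
gap $(0,b)$, and $\Pi$ conditioned on this gap inherits Eq.~(\ref{v}).

For this conditioned process (for $\Pi$ itself if $b=0$) define the excess
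count $H$ and its field $g$ by
\[
dH=\sum_j\delta_{\epsilon_j}-d\mu_b,\quad H(0)=0,\qquad
g(z)=\int\frac{dH(y)}{z-y}.
\]
Since $|g|=|\nabla v|$, Eq.~(\ref{v}) and the interior gradient estimate for
harmonic functions give $\|g(z)\|_{L^p}\le C\ln\Lambda_z/\im z$. Integrate $g$
from $i\eta_b$ to $x+i\eta_b$ along the path that rises to height $\jb x$,
crosses and descends. The result is $O(\ln^2(2+b+|x|))$ in $L^p$. Its
imaginary part is $-\pi H(x)+T(x)-T(0)$, where
$T(x)=\int\arctan[\eta_b/(x-y)]\,dH(y)$. The inequality
\[
\Big|\arctan\frac\eta t-\frac{\eta t}{t^2+\eta^2}\Big|
\le\frac{C\eta^2}{t^2+\eta^2}
\]
and Eq.~(\ref{holder}) give $|T(x)|\le C+C\eta_b|g(x+i\eta_b)|$. We obtain the
required bound,
\begin{equation}
\|H(x)\|_{L^p}\le C\ln^2(2+b+|x|).
\label{H}
\end{equation}

To prove (II) we must show that the limit point is unique. We take $b=0$ and
first establish two facts. At a large scale $R$ the smoothed function $H$ is
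nearly constant. The value of this constant, however, fluctuates strongly.

Both facts come from the Ward identity, used as in Ref.~\cite{Johansson}. Let
$\xi$ be smooth, with compact support away from the origin. Put
$\partial_\xi=\sum_j\xi(\epsilon_j)\,\partial/\partial\epsilon_j$ and
$K(x,y)=[\xi(x)-\xi(y)]/(x-y)$. Integration by parts in Eq.~(\ref{dlr}) gives
\begin{equation}
\E[\mathcal A_\xi O]=-\E[\partial_\xi O],\qquad
\mathcal A_\xi=\frac\beta2\sum_{i,j}K(\epsilon_i,\epsilon_j)
-\beta\sum_j(V'\xi)(\epsilon_j)+\sum_j\theta(\epsilon_j),
\label{ward}
\end{equation}
where $\theta=(1-\beta/2)\xi'+q\beta\xi/x$. By Eq.~(\ref{H}), $\mathcal A_\xi$
and the observables $O$ used below have all moments.

Take $\xi=\psi/\rho$, where $\psi$ is real, has compact support in
$|x|\ge r\ge1$, and satisfies
\begin{equation}
|\psi^{(k)}(x)|\le C|x|^{\alpha/4-k},\qquad k=0,\dots,3.
\label{psi}
\end{equation}
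Define
\[
f(x)={\rm p.v.}\!\int\frac{\psi(y)\,dy}{x-y},\qquad
\mathcal E(\psi)=\int\psi f'
=\frac12\iint\Big(\frac{\psi(x)-\psi(y)}{x-y}\Big)^2dx\,dy.
\]
Then $\int K(x,y)\,d\mu(y)=\xi V'-f$. Expanding Eq.~(\ref{ward}) about $\mu$
gives $\mathcal A_\xi=-\beta L+\mathcal R$, with
\[
L=\int f\,dH-\gamma\int\frac{\psi}{x}\,dx,\qquad
\mathcal R=\frac\beta2\iint H(x)H(y)\,\partial_x\partial_yK\,dx\,dy
-\int H\theta'\,dx,
\]
where $\gamma=q+(1/\beta-1/2)(1-\alpha)$.

Split $\psi$ into dyadic pieces. For the piece at scale $t$ we have
$|\partial_x\partial_yK|\le Ct^{-3\alpha/4}(t+|x|+|y|)^{-2}$, and this
derivative vanishes unless $\min(|x|,|y|)\le Ct$. By Eq.~(\ref{H}) the piece
contributes at most $Ct^{-3\alpha/4}\ln^4(2+t)$ to $\|\mathcal R\|_{L^2}$.
Hence $\|\mathcal R\|_{L^2}\le Cr^{-\alpha/4}$. Moreover, Eq.~(\ref{psi})
implies the same bounds for $f'$ and $f''$, so in $L^2$
\[
\partial_\xi L=\mathcal E(\psi)-\int H\,(\xi f')'\,dx
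=\mathcal E(\psi)+O(r^{-\alpha/4}).
\]
With $O=L$, Eq.~(\ref{ward}) reads
$\beta\E L^2=\E\partial_\xi L+\E[\mathcal RL]$. Therefore
\begin{equation}
\E L^2+\E\mathcal A_\xi^2\le C\big(\mathcal E(\psi)+r^{-\alpha/4}\big).
\label{variance}
\end{equation}

Let $u$ be the Poisson integral of $H$, so that $|\nabla u|=|g|/\pi$. The
first fact is
\begin{equation}
\|\nabla u(z)\|_{L^2}\le C/\im z\qquad
\text{if }\ \im z\ge|z|^{1-\alpha/12}\ge1.
\label{flat}
\end{equation}
To see this, take for $\psi$ the real and imaginary parts of $\im z/(x-z)$,
whose transform $f$ is $i\pi\im z/(x-z)$. They obey Eq.~(\ref{psi}) for
$|x|\ge1$, and $\mathcal E(\psi)$ and ${\rm p.v.}\!\int\psi/x$ are bounded.
Remove the part near the origin with a fixed even cutoff. The transform of
that part has $|f'|\le C\jb x^{-2}$, so by Eq.~(\ref{H}) it contributes $O(1)$
to $\int f\,dH$. Eq.~(\ref{variance}) applies to the rest after a cutoff at
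infinity, which Eq.~(\ref{H}) allows us to remove.

The second fact is
\begin{equation}
\sup_{a\in\mathbb R}{\rm Prob}\big\{|u(iR)-a|\le(\ln R)^{1/4}\big\}\to0
\qquad(R\to\infty).
\label{rough}
\end{equation}
Here we use a logarithmic cutoff of Mermin-Wagner type,
$\psi=\lambda(\ln|x|/\ln R)$, with $\lambda$ smooth, supported in
$(\frac12,2)$, and $\lambda(1)=1$. Then $\mathcal E(\psi)=O(1/\ln R)$, and so
$\|\mathcal A_\xi\|_{L^2}\le C(\ln R)^{-1/2}$. With
$p_R=R/[\pi(R^2+x^2)]$, Eq.~(\ref{H}) gives
\[
-\partial_\xi u(iR)=\int\psi p_R\,dx-\int H\,(\xi p_R)'\,dx\to1
\quad\text{in }L^1.
\]
Choose $\phi$ with $0\le\phi'\le1$ and $|\phi|\le2(\ln R)^{1/4}$, and with
$\phi'=1$ on the interval in Eq.~(\ref{rough}). Eq.~(\ref{ward}) with
$O=\phi(u(iR))$ gives $\E\phi'(u(iR))\to0$ uniformly in $a$, as claimed.

Now let $X$ and $Y$ be independent samples of two limit points. The difference
of their counts, $d=H_X-H_Y$, is an integer-valued step function. We shall
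find a large interval at whose boundary one count dominates the other, and
then compare the two samples inside it. This strategy comes from the theory of
random surfaces and monotone spin systems \cite{surfaces}. Here the comparison
must also control the long-range force from the whole exterior.

Put $u=u_X-u_Y$ and
\[
h=u(iR),\qquad \Delta(y)=\int_0^y(d-h)\,dx,\qquad
M=\sup_y\frac{|\Delta(y)|}{R\jb{y/R}^{3/2}}.
\]
We claim that $\E M\le C\ln\ln R$. Let $\eta=R/\ln^4R$. Replacing $d(x)$ by
$u(x+i\eta)$ in $\Delta$ gives a contribution to $M$ of at most
\[
\int|u(x+i\eta)-h|\,\jb{x/R}^{-3/2}\,\frac{dx}R.
\]
For $|x|\le R\ln^4R$, join $iR$ to $x+i\eta$ through the height $R\ln^4R$.
Eq.~(\ref{flat}) then gives $\E|u(x+i\eta)-h|\le C\ln\ln R$. Larger $|x|$
contribute $O(1)$ by Eq.~(\ref{H}).

The error of the replacement is $\pm\int d\,e_y\,dx$, where $e_y$ is the
indicator of the interval between $0$ and $y$ minus its Poisson smoothing at
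height $\eta$. We have
\[
\int e_y^2\jb{x/R}^2dx\le C\eta\jb{y/R}^2,\qquad
\E\int d^2\jb{x/R}^{-2}dx\le CR\ln^4R.
\]
By the Cauchy-Schwarz inequality the error adds $O(1)$ to $\E M$, which proves
the claim. Together with Eq.~(\ref{rough}) and independence, it shows that for
each fixed real $p$
\begin{equation}
\frac{|h|}{1+M+|d(p)|}\to\infty\quad\text{in probability as }R\to\infty.
\label{dominate}
\end{equation}

Call $a\in[R,2R]$ {\it admissible} for $p$ if
\begin{equation}
d(a)\ge d(p)\quad\text{and}\quad
\int_a^\infty\frac{d(y)-d(p)}{(y-x)^2}\,dy\ge0\quad
\text{for all }-2R\le x<a.
\label{admissible}
\end{equation}
Admissible points of $[-2R,-R]$ are defined by reflection. Put $t=h-d(p)$, and
let $C_0$ be a large constant. If $t\le-C_0(1+M)$, no point is admissible,
because at $x=0$ the integral equals $t/a+O(M/R)<0$.

If $t\ge C_0(1+M)$, we argue as in the rising sun lemma of F.~Riesz. Let $a_0$
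minimize $\Delta(y)+ty/2$ on $[R,3R]$. Since $|\Delta|\le CMR$ there,
$a_0<2R$. Since $d$ is a step function, every $a$ slightly to the right of
$a_0$ satisfies
\[
\int_a^y[d-d(p)]\,dx\ge\frac t4(y-a)-CMR\,(y/R)^{3/2}\,{\bf 1}_{y>3R}
\qquad(y\ge a).
\]
In particular $d(a)\ge d(p)$. After integration by parts, the integral in
Eq.~(\ref{admissible}) is at least $t/[4(a-x)]-CM/R>0$. So there is an open
interval of admissible points, and likewise on the left.

Let $W_p^+$ be the event that a fixed finite grid contains admissible points
on both sides. Let $W_p^-$ be the same event with $X$ and $Y$ exchanged. If
for each $R$ the grid is fine enough, Eq.~(\ref{dominate}) gives
\begin{equation}
{\rm Prob}\big(W_p^\pm\,\triangle\,\{\pm h>0\}\big)\to0
\label{events}
\end{equation}
for any finite set of points $p$. Here $\triangle$ is the symmetric
difference.

Let $O$ be a bounded or linearly bounded function of finitely many increments
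$H(x)-H(p)$, nondecreasing in each of them. We claim that for large $R$
\begin{equation}
\E\big[O(X)-O(Y);\,W_p^+\big]\ge0.
\label{order}
\end{equation}
The proof uses the Holley-Preston theorem \cite{HP}. Let $P_1,P_2$ be
probability densities with respect to a product measure on a finite product of
intervals. Suppose that
$P_1({\bf x}\wedge{\bf y})P_2({\bf x}\vee{\bf y})\ge P_1({\bf x})P_2({\bf y})$,
where $\wedge$ and $\vee$ are the coordinatewise minimum and maximum. The
theorem states that the mean of any nondecreasing function is then no larger
under $P_1$ than under $P_2$.

Partition $W_p^+$ according to the outermost admissible grid points $a_-$ and
$a_+$, and let $J=(a_-,a_+)$. Each part is determined by the levels of $X$ and
$Y$ outside $J$, together with their numbers in $(a_-,p)$ and $(p,a_+)$. Given
these data, the inner levels of $X$ and $Y$ are independent. They have the
densities (\ref{dlr}), restricted to the given numbers.

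Label the inner levels in increasing order, with label $1$ for the first level
beyond $p$. Since $d(a_\pm)\ge d(p)$, $X$ has no more levels than $Y$ to the
left of $p$, and no fewer to the right. Complete $X$ with dummy coordinates at
$a_-$ and $Y$ with dummy coordinates at $a_+$, so that both have the same
labels. Use $dx+\delta_{a_-}+\delta_{a_+}$ as the reference measure for each
coordinate. Then ${\bf x}\wedge{\bf y}$ has the dummies of $X$, and
${\bf x}\vee{\bf y}$ has those of $Y$.

Write $d-d(p)=d_1-d_2$, where $d_2$ is the negative part of $d-d(p)$ inside
$J$ and is zero outside. Passing to ${\bf x}\wedge{\bf y}$ and
${\bf x}\vee{\bf y}$ turns $d_1-d_2$ into $d_1+d_2$. It does so by
transferring each level at a jump of $d_2$ to the other sample, so all
one-level weights cancel. When the inner levels are distinct, $d_1$ and $d_2$
have disjoint closed supports. The logarithm of the product of the two
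densities then changes by
\[
\beta\iint\ln|x-y|\;d_2'(x)\,d_1'(y)\,dx\,dy
=\beta\iint\frac{d_2(x)\,d_1(y)}{(x-y)^2}\,dx\,dy,
\]
with derivatives in the sense of distributions. The part with $y\in J$ is
nonnegative because $d_1\ge0$ there. The part with $y\notin J$ is nonnegative
by Eq.~(\ref{admissible}). Coinciding levels follow by continuity. Thus the
levels of $X$ lie stochastically to the left of those of $Y$, which proves
Eq.~(\ref{order}).

The last step is to use this ordering with different reference points. Fix
$p_0<p_1<\dots<p_k$. Let $O$ be {\it any} function of the integers
$n_l=n((p_0,p_l])$ with values in $[0,1]$. Both $\sum_ln_l\pm O$ are
nondecreasing, so Eq.~(\ref{order}) at $p_0$ gives
\[
\big|\E[O(X)-O(Y);W_{p_0}^+]\big|\le\sum_l\E[d(p_l)-d(p_0);W_{p_0}^+].
\]
But Eq.~(\ref{order}) at $p_l$ gives $\E[d(p_l)-d(p_0);W_{p_l}^+]\le0$. By
Eq.~(\ref{events}), $W_{p_0}^+$ and $W_{p_l}^+$ differ by an event of vanishing
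probability, while $d(p_l)-d(p_0)$ is integrable and independent of $R$. The
right side above therefore tends to zero as $R\to\infty$.

The same holds on $W_{p_0}^-$, and the indicators of $W_{p_0}^\pm$ add up to
one with probability tending to one. Hence $\E O(X)=\E O(Y)$. All limit points
coincide, and (II) is proved.

Finally we consider the SDF, starting with small spacings.
Eqs.~(\ref{B}) and (\ref{lagrange}), with $Q=1$ and $z=z'$, give
$k_N(x)\ge c\,\E S^{-\beta}\ge c$. We also know that $k_N(z)\le e^{C\jb z}$.
So $\sigma$ is continuous and strictly increasing, and $\sigma(b)\asymp b$ for
small $b$. For $q=1$ the number $n=n((0,b))$ has $\E n\asymp b^{\beta+1}$.

For $0<x<b\le\frac12$, each zero $y\in(0,b)$ of a polynomial in
Eq.~(\ref{mixture}) satisfies $|x-y|\le b|x+i-y|$. Hence
\[
\E[n(n-1)]\le Cb^\beta\int_0^bw(x)\,k_N(x+i)\,dx\le Cb^{2\beta+1}.
\]
Since $\E n-\E[n(n-1)]\le{\rm Prob}\{n\ge1\}\le\E n$, and all bounds are
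uniform in $N$, Eq.~(\ref{small}) follows.

For large spacings let $\mathcal P(b)$ be the probability that $\Pi_1$ has no
level in $(0,b)$, and put $s_b=\mu((0,b))\propto b^\alpha$. We compute the
pressure on the wall at $b$. Take $\xi(x)=b\,\xi_1(x/b)$, with $\xi_1$ smooth,
supported in $(\frac12,2)$, and $\xi_1(1)=1$. The flow of $\xi$ carries one
gap event into another. Changing variables along it in Eq.~(\ref{dlr}) gives
\[
b\,\frac{d}{db}\ln\mathcal P(b)=\E[\mathcal A_\xi\mid n((0,b))=0].
\]
Expand $\mathcal A_\xi$ about $\mu_b$ and use Eq.~(\ref{H}), which is uniform
in $b$. The term quadratic in $H$ is $O(\ln^4b)$, and
$\sum_j\theta(\epsilon_j)$ has mean $O(s_b)$. By scaling, the linear term is
$s_b\int\varphi(x/b)\,dH$ with a fixed function obeying
$|\varphi'|\le C\jb x^{-2}$. Therefore
\begin{equation}
b\,\frac{d}{db}\ln\mathcal P(b)=\beta\,\mathcal W[\xi]+O(s_b\ln^2b),\qquad
\mathcal W[\xi]=\frac12\iint K\,d\mu_b\,d\mu_b-\int V'\xi\,d\mu_b.
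\label{pressure}
\end{equation}

Since $U_b'=V'$ outside the gap, $\mathcal W$ is zero on fields that vanish
near $b$. We may thus replace $\xi$ by $\xi(x)\chi((x-b)/\delta)$, with $\chi$
a cutoff equal to one near zero, and let $\delta\to0$. By Eq.~(\ref{green})
the density of $\mu_b$ near the wall behaves as $c_b(x-b)^{-1/2}$, where
\[
c_b=\frac1{\pi\sqrt b}\int_0^b\sqrt{\frac y{b-y}}\;d\mu(y)
=\frac{s_b}{\sqrt{\pi b}}\,\frac{\Gamma(\alpha+\frac12)}{\Gamma(\alpha)}.
\]
Dominated convergence, the substitution $y=tx$ and Frullani's integral give
\[
\mathcal W[\xi]=\frac{bc_b^2}2\int_0^\infty\!\!\int_0^\infty
\frac{\chi(x)-\chi(y)}{x-y}\,\frac{dx\,dy}{\sqrt{xy}}
=\frac{bc_b^2}2\int_0^\infty\frac{\ln t\;dt}{\sqrt t\,(1-t)}
=-\frac{\pi^2}2\,bc_b^2=-2\alpha\kappa_\alpha s_b^2.
\]
As $db/b=ds_b/(\alpha s_b)$, integration of Eq.~(\ref{pressure}) yields
$\ln\mathcal P(b)=-\beta\kappa_\alpha s_b^2+O(s_b\ln^2s_b)$. By Eq.~(\ref{H}),
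$\sigma(b)=s_b+O(\ln^2s_b)$. Since $F(\sigma(b))=\mathcal P(b)$, this proves
Eq.~(\ref{large}) and completes (III).

As a check of the coefficient, the same wall pressure evaluated for the
symmetric gap $(-b,b)$ gives the exponent
$-\frac14\beta\alpha B(\frac\alpha2,\frac12)^2s_b^2$, where $B$ is Euler's beta
function. At $\beta=2$ this is the leading term found in Ref.~\cite{CKM}.

We conclude that the incompressible core and the slow, $\alpha$-dependent tail
seen in Ref.~\cite{CWK} persist at $N=\infty$ for every $\beta$. The onset
$s^{\beta/\alpha}$ suggested there can describe only an intermediate range of
spacings, since by Eq.~(\ref{small}) the true repulsion exponent is $\beta$.
The criterion (I) also covers the double-logarithmic potentials. For
potentials equal to $|x|/\ln^p|x|$ at large $|x|$, it places the boundary of
incompressibility at $p=1$. Uniqueness of the limit has been proved here only
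for the power-law family, and we make no claim about the bulk cross-over in
the double-logarithmic case.

\end{document}
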